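\documentclass[leqno,11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,lmodern,microtype}
\usepackage[algo2e,ruled,noend,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hist}{\mathcal H}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ropt}{\widehat{\mathsf{OPT}}}
\newcommand{\plan}{\mathsf{PLAN}}
\newcommand{\hw}{\widehat w}

\title{Single-Sample Prophet Inequalities Without Secretary Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Single-sample prophet inequalities (SSPIs) are closely tied to secretary problems. Every order-oblivious secretary (OOS) policy yields an SSPI (Azar et al., 2014), and every \emph{pointwise} SSPI yields an OOS policy (Caramanis et al., 2022). Caramanis et al.\ asked whether every SSPI can be made pointwise at a constant-factor loss. This would make the two problems equivalent under all downward-closed constraints. We show that the answer is no, and that no loss depending only on the original competitive ratio suffices. For every $\eps>0$ we construct a downward-closed family on which one sample per distribution is enough to collect a $1-\eps$ fraction of the prophet's reward, even against an almighty adversary. On the same family, no pointwise SSPI, no OOS policy, and no random-order secretary policy can guarantee more than an $\eps$ fraction. In particular, the known reduction from SSPIs to secretary algorithms for matroids has no analogue for general constraints. Our policy gets its advantage from elements whose reward approximately repeats their sample.
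\end{abstract}

\section{Introduction}

In online selection we are given a finite ground set $E$ and a downward-closed family $\F\subseteq 2^E$ of feasible sets. Elements arrive one at a time and reveal nonnegative weights. A policy accepts or rejects each element on arrival and must keep the accepted set feasible. For a weight vector $w$, let $\opt(w)=\max_{I\in\F}w(I)$. A policy is $\alpha$-competitive if its expected reward is at least $1/\alpha$ times the expected optimum.

Two standard assumptions make this problem tractable. In the \emph{secretary} problem the weights are arbitrary and the order is uniformly random. In a \emph{prophet inequality} \cite{KS78} the order is adversarial and the rewards $r_e$ are drawn independently from known distributions $\D_e$. Azar, Kleinberg, and Weinberg \cite{AKW14} introduced \emph{single-sample prophet inequalities} (SSPIs), in which the policy does not know the distributions and instead receives one independent sample $s_e\sim\D_e$ per element in advance. They derived SSPIs from \emph{order-oblivious secretary} (OOS) policies. These are secretary policies that observe a random subset of the elements without accepting any, and then tolerate an adversarial order on the rest.

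Caramanis et al.\ \cite{CDF22} proved a partial converse. They call an SSPI \emph{pointwise} (a P-SSPI) if its guarantee also holds when each element has two arbitrary values, and an independent fair coin decides which is the sample and which is the reward. They showed that an $\alpha$-competitive P-SSPI gives a $2\alpha$-competitive OOS policy for the same downward-closed family, and observed that all SSPIs known at the time were pointwise. Their paper ends by asking whether an $\alpha$-competitive SSPI always implies an $O(\alpha)$-competitive P-SSPI. The answer decides whether single-sample policies can handle any constraint that order-oblivious secretary policies cannot.

Later work was consistent with an equivalence. The SSPIs for XOS auctions in \cite{DKLRS24,CD26a} are pointwise. For matroids, any $\alpha$-competitive SSPI, pointwise or not, gives a $16\alpha^2$-competitive secretary policy \cite{ABHM26}, and both problems now have optimal constant ratios \cite{ABHHMS26}.

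\subsection{A Separation Between Samples and Random Order}

We show that the equivalence fails, and that the two guarantees can lie at opposite ends of the possible range. An \emph{almighty} adversary chooses the arrival order after seeing all samples, all rewards, and all random bits of the policy.

\begin{theorem}\label{thm:main}
Let $1/\eps\ge 20$ be an integer. There is a finite downward-closed family $\F$ with the following properties.
\begin{enumerate}
\item[(i)] Some single-sample policy collects at least $(1-16\eps)\,\E[\opt(r)]$ in expectation, for all distributions with finite means and against an almighty adversary.
\item[(ii)] Every secretary policy, and hence every OOS policy, collects at most $6\eps\,\opt(w)$ in expectation on some nonzero weight vector $w$.
\item[(iii)] No P-SSPI has competitive ratio less than $1/(12\eps)$, even if the order is uniformly random.
\end{enumerate}
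\end{theorem}

Thus there is no function $f$ such that an $\alpha$-competitive SSPI always implies an $f(\alpha)$-competitive P-SSPI, OOS policy, or secretary policy. This already fails at $\alpha=1.01$. Table~\ref{tab:main} summarizes the bounds. The family is built for the purpose and is very large. We make no claim about running times, and we have not tried to optimize the gap as a function of $|E|$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Model & Arrival order & Fraction of the optimum on $\F$\\
\midrule
Single sample & almighty adversary & at least $1-16\eps$\\
Pointwise single sample & random or adversarial & at most $12\eps$\\
Order-oblivious secretary & adversarial after sampling & at most $6\eps$\\
Secretary & random & at most $6\eps$\\
\bottomrule
\end{tabular}
\caption{Summary of the separation}
\label{tab:main}
\end{table}

\subsection{Selecting Elements That Repeat Their Sample}

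A secretary policy can never accept an element that it used as a sample. A single-sample policy can. If an element is valuable with probability $p$, it is valuable in both draws with probability $p^2$, so for small $p$ this option seems worth little. The reduction for matroids \cite{ABHM26} rests on this observation: it filters the instance down to total weight comparable to the optimum, and then thins it until repeated elements are negligible. In our family, whenever the sample is misleading, there are so many alternative solutions that their repeated elements make up a full solution.

\paragraph{The hard instance.}
Elements are placed at the nodes of a tree. The valuable elements at a node form a hidden codeword, and the node has one child for each possible codeword. A good solution follows the branch of correct codewords. Accepting an element below a child amounts to guessing the codeword of its parent, and the unseen part of a codeword is unpredictable. A secretary policy must therefore handle the nodes of a branch one after another, and it does not have time for many of them.

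\paragraph{Independent rewards are easier.}
Our codewords are made of cliques of a sparse random graph. Under a product distribution, the active elements at a node can contain a large part of a codeword for only two reasons. Either there are very many active elements, or the relevant elements are each active with a probability that is bounded below. We add feasible sets that handle the first case and are nearly useless on the hard instance. In the second case, the elements repeat their samples at a rate that is bounded below.

\paragraph{Few alternatives or many.}
The policy searches part of its sample for many solutions that use disjoint sets of nodes. Roughly speaking, either the search stops early and the valuable nodes are confined to a small set, or it finds many solutions. In the first case the rest of the sample identifies a good solution. In the second, the policy collects the repeated elements of all the solutions it found.

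\paragraph{Levels.}
The second option uses more branches, so we must declare such sets feasible. The prophet may then use them too, which calls for still more branches. We end this regress with a hierarchy of levels. Each level allows many more branches than the previous one and slightly fewer elements. The policy answers an optimum at level $\ell$ with a solution at level $\ell+1$, and the last level allows no elements at all.

\subsection{Further Related Work}

One sample gives the optimal ratio $2$ for a single choice \cite{RWW20} and, in a fixed order, for all matroids \cite{ABHM26,ABHHMS26}. A constant ratio for matroids is also known against an almighty adversary \cite{OAI26}, and the matroid secretary conjecture of \cite{BIK07} has been proved \cite{Singla26,ABHM26,ABHHMS26}. As reported in \cite{ABHM26}, the implication from constant-sample prophet inequalities to secretary algorithms for matroids was first recorded by Fu et al.\ \cite{Fu24}, who attribute it to Wenzheng Li. Constant-factor SSPIs are known for matchings \cite{CDF22,KNR22} and for XOS and subadditive auctions \cite{DKLRS24,CD26a,CD26b}. The pointwise model also appears as the two-sided game of googol \cite{CCES20} and as the two-faced model \cite{KNR22}.

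For arbitrary downward-closed families on $n$ elements, the worst-case ratios are $\Theta(\log n)$ for the secretary problem and $\Theta(\log^2 n/\log\log n)$ for the prophet problem \cite{BIK07,Rub16,RS26,Zhang26}. Those results compare the worst families for each model, while we compare the models on one family. The lower bounds of Rubinstein and Singla \cite{RS26} and Zhang \cite{Zhang26} also use layers of decreasing weight in which later elements encode the choices made in earlier layers, and our tree follows the same principle. Their hard instances have independent weights, so they are hard for prophet inequalities as well. The main work here is to keep the secretary problem hard while making \emph{every} product distribution easy.

\section{The Feasibility Constraint}\label{sec:family}

Fix $\eps$ as in Theorem~\ref{thm:main}, and set
\[
\delta=\eps^4,\qquad L=1/\delta,\qquad Z=L/\eps,\qquad g_0=1.
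\]
For $\ell=0,\dots,L-1$, define
\[
y_\ell=\frac{\eps\delta}{g_\ell},\qquad
\eta_\ell=\frac{y_\ell^2}{2^{12}L^2Z},\qquad
M_\ell=\frac1{\eps\eta_\ell},\qquad
g_{\ell+1}=(M_\ell+1)\,g_\ell .
\]
Level $\ell$ will allow $g_\ell$ branches. The number $\eta_\ell$ is the repetition rate below which elements can be ignored at that level, and $M_\ell$ is the number of alternatives the policy looks for. Put
\[
G=g_L,\qquad b=\frac{8G}{\eps\delta},\qquad K=\frac G\eps .
\]
All these quantities depend only on $\eps$. Finally, let $k$ be a sufficiently large multiple of $2bZ/(\eps\delta^2)$, and put
\[
k_i=k^i\quad(1\le i\le K),\qquad N=k^{2K+2},\qquad \rho=N^{-1/(4b)} .
\]
Asymptotic notation refers to $k\to\infty$ with $\eps$ fixed. It is always uniform over the weights and distributions. \emph{With high probability} means with probability $1-o(1)$.

\paragraph{The graph.}
We need a graph in which cliques have many extensions, but in which a set of individually unlikely vertices contains no large clique.

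\begin{lemma}\label{lem:graph}
For large $k$ there is a $b$-partite graph $H$, with $N$ vertices in each part, such that:
\begin{enumerate}
\item[(a)] any $b-1$ vertices from distinct parts have at least $\sqrt N/2$ common neighbors in the remaining part;
\item[(b)] every vertex set $Y$ spans at most $24b|Y|+\rho\binom{|Y|}2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Join vertices in different parts independently with probability $\rho^2$. The number of common neighbors in (a) is binomial with mean $N\rho^{2(b-1)}\ge\sqrt N$. By Chernoff's bound, (a) fails with probability at most $bN^{b-1}e^{-\sqrt N/8}=o(1)$.

For (b), fix a set of size $j\ge1$ and let $h=24bj+\rho\binom j2$. The expected number of edges it spans is at most $\rho h$. It therefore spans $h$ or more edges with probability at most $(e\rho)^h\le\rho^{h/2}\le N^{-3j}$. There are at most $(bN)^j\le N^{2j}$ sets of size $j$, so (b) also fails with probability $o(1)$.
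\end{proof}

By (a), every clique of $H$ extends to a \emph{full clique}, which has one vertex in each part. We use (b) through the following consequence. Write $\omega(Y)$ for the size of a largest clique in $Y$.

\begin{lemma}\label{lem:clique}
Let $Y$ contain each vertex $u$ of $H$ independently with probability $\pi_u\le p$, where $0<p\le1$, and let $\mu=\sum_u\pi_u$. Then
\[
\E[\omega(Y)]\le 1+\sqrt{48bp\mu}+\sqrt\rho\,\mu .
\]
\end{lemma}

\begin{proof}
Write $e(Y)$ for the number of edges spanned by $Y$. Let $Y'$ contain each $u$ independently with probability $\pi_u/p$. Applying Lemma~\ref{lem:graph}(b) to $Y'$ gives
\[
\E[e(Y)]=p^2\,\E[e(Y')]\le p^2\Big(24b\frac\mu p+\frac\rho2\cdot\frac{\mu^2}{p^2}\Big)=24bp\mu+\frac{\rho\mu^2}2 .
\]
Now use $\omega(Y)\le1+\sqrt{2e(Y)}$ and Jensen's inequality.
\end{proof}

\paragraph{The tree.}
We define a rooted tree with depths $1,\dots,K+1$. Let $V_i$ be the set of nodes at depth $i$, so $V_1$ contains only the root. A node $v\in V_i$ with $i\le K$ owns its own set $U_v$ of elements, consisting of $k_i/b$ disjoint copies of the vertex set of $H$. We call these copies \emph{blocks}. The blocks of $v$ are divided evenly into $Z$ \emph{zones}.

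A \emph{codeword} at $v$ consists of one full clique from each block. It has $k_i$ elements, of which $k_i/Z$ lie in each zone. The node $v$ has one child for each codeword, and $R_c\subseteq U_v$ denotes the codeword of the child $c$. Nodes at depth $K+1$ own no elements.

\emph{Layer} $i$ is the set $E_i=\bigcup_{v\in V_i}U_v$, and the ground set is $E=E_1\cup\dots\cup E_K$. An element of $E_i$ has \emph{mass} $m(e)=1/k_i$, so every codeword has mass $1$. We write $m(I)$ for the total mass of $I$, and $m_i(I)=m(I\cap E_i)$.

A node at depth $j$ has at most $N^{k_j}$ children. Hence
\begin{equation}\label{eq:size}
\log|V_i|\le(k_1+\dots+k_{i-1})\log N=O\Big(\frac{k_i\log k}k\Big).
\end{equation}
We will often use the following consequence. If each node at depth $i$ has $O(1)$ bad events, each of probability $\exp(-\Omega(k_i/\sqrt k))$, then with high probability no bad event occurs anywhere in the tree.

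\paragraph{Feasible sets.}
A \emph{branch} is a root-to-leaf path $(v_1,\dots,v_{K+1})$. It \emph{covers} the elements of $R_{v_2}\cup\dots\cup R_{v_{K+1}}$. A node or a zone covers all of its own elements.

\begin{definition}[Cores and reserves]\label{def:family}
For $0\le\ell\le L$, a set $C\subseteq E$ is an \emph{$\ell$-core} if
\begin{enumerate}
\item[(i)] $m_i(C)\le1-\ell\delta$ for every $i$, and
\item[(ii)] $C$ is covered by at most $g_\ell$ branches, at most $g_\ell$ nodes, and at most $\ell$ zones from each layer, taken together.
\end{enumerate}
A set $Q\subseteq E$ is a \emph{reserve} if $m_i(Q)\le\eps$ for every $i$. The family $\F$ consists of all unions of a core and a reserve.
\end{definition}

The family is downward-closed, and every feasible set has mass at most $2$ in each layer. An $L$-core is empty, so every core is an $\ell$-core for some $\ell<L$.

\section{Secretary Policies}\label{sec:secretary}

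Each node at depth at most $K$ chooses one of its children, independently and uniformly at random. The elements in the codeword of the chosen child are \emph{live}. Set $w_e=m(e)$ for live elements and $w_e=0$ otherwise. The branch that follows the choices from the root covers a $0$-core of weight $K$, so $\opt(w)\ge K$.

We generate the random order by giving each element an independent uniform arrival time in $[0,1]$. We allow the policy to know the distribution of $w$ and all arrival times in advance. To bound its expected reward, we may assume that it is deterministic. Let $\gamma=1/(3K)$.

\begin{claim}\label{claim:times}
With high probability, both of the following hold.
\begin{enumerate}
\item[(a)] In every block, any $b-1$ vertices from distinct parts have at least $\gamma\sqrt N/4$ common neighbors in the remaining part that arrive after time $1-\gamma$.
\item[(b)] At every node, the live elements that arrive in any time interval of length $\lambda$ have mass at most $\lambda+\gamma$.
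\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:graph}(a) and Chernoff's bound, each instance of (a) fails with probability at most $\exp(-\gamma k^{K+1}/16)$. By \eqref{eq:size} there are $\exp(O(k^K))$ instances.

Given $w$, the $k_i$ live elements at a node of depth $i$ have independent uniform times. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart90}, their empirical distribution function is within $\gamma/2$ of the uniform one, except with probability $2\exp(-\gamma^2k_i/2)$. Part (b) follows from \eqref{eq:size}.
\end{proof}

The policy \emph{opens} a node $c$ when it first accepts an element owned by $c$ or by a descendant of $c$. A live element $e$ is \emph{guessed} if $e\in R_c$ for some node $c$ that is opened before $e$ arrives and no later than time $1-\gamma$.

\begin{lemma}\label{lem:guess}
Fix arrival times that satisfy Claim~\ref{claim:times}(a). The expected mass of the guessed elements is $o(1)$.
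\end{lemma}

\begin{proof}
Condition on the history up to a moment, no later than $1-\gamma$, at which a non-root node $c$ is opened. Let $e\in R_c$ be an element that has not arrived yet. The part of $e$'s block that contains $e$ has exactly one live vertex. Condition also on all live elements outside this part.

If the live vertex of this part has already arrived, then $e$ is not live. Otherwise the live vertex is uniformly distributed among the common neighbors of the block's other $b-1$ live vertices that have not arrived yet, because all these choices are equally likely a priori and produce the same history. There are at least $\gamma\sqrt N/4$ of them. So $e$ is live with conditional probability at most $4/(\gamma\sqrt N)$.

Since $m(R_c)=1$, each opening contributes expected guessed mass at most $4/(\gamma k^{K+1})$. The policy accepts at most $2\sum_ik_i\le4k^K$ elements, and each opens at most $K$ nodes. The total is $O(1/k)$.
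\end{proof}

\begin{lemma}\label{lem:branch}
If Claim~\ref{claim:times}(b) holds, then the accepted live elements that are covered by any one branch and are not guessed have mass at most $2$.
\end{lemma}

\begin{proof}
Let the branch be $(v_1,\dots,v_{K+1})$. Let $t_i$ be the time at which $v_i$ is opened, or $1$ if it is never opened. Then $t_1\le\dots\le t_{K+1}=1$.

An accepted element of $R_{v_{i+1}}$ is owned by $v_i$, so it arrives no earlier than $t_i$. If it is live and not guessed, it arrives in $[t_i,t_{i+1}]$ or in $[1-\gamma,1]$. These elements have mass at most $t_{i+1}-t_i+3\gamma$. The sum over $i$ is at most $1+3K\gamma=2$.
\end{proof}

\begin{theorem}\label{thm:secretary}
For large $k$, every secretary policy for $\F$ collects at most $6\eps\,\opt(w)$ in expectation on some nonzero weight vector $w$. This holds even if the policy knows all arrival times in advance.
\end{theorem}

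\begin{proof}
The reward of the policy is the mass of the live elements it accepts. Write its output as the union of a core and a reserve. The reserve contributes at most $\eps K$. The zones covering the core contribute at most $KL/Z=\eps K$, and the nodes covering it contribute at most $G=\eps K$. When Claim~\ref{claim:times} holds, Lemma~\ref{lem:branch} shows that the branches contribute at most $2G=2\eps K$ plus the guessed mass.

The reward never exceeds $2K$. By Claim~\ref{claim:times} and Lemma~\ref{lem:guess}, its expectation is therefore at most $5\eps K+o(1)\le6\eps K$. Some $w$ in the support does no better than this average, and $\opt(w)\ge K$.
\end{proof}

\section{A Near-Optimal Single-Sample Policy}\label{sec:sspi}

We now consider arbitrary distributions $\D_e$ with finite means. The policy uses the samples to compute a set of quotas, and fills the quotas online. The number of elements that count toward each quota will not depend on the arrival order.

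\subsection{The Algorithm}

Each element independently receives color $0$ with probability $\eps$. Each remaining element independently receives color $1$ with probability $\eps$, and color $2$ otherwise. Color $0$ is used to set thresholds, color $1$ to search for alternatives, and color $2$ to choose a plan. We break ties between values by a fixed order on the elements.

\paragraph{Thresholds and grades.}
The \emph{pivot} of layer $i$ is the $(\eps^3k_i/2)$-th largest color-$0$ sample in that layer. Let $\theta_i$ be $k_i$ times its value, and let $\Theta=\sum_i\theta_i$. A value $z$ of an element $e\in E_i$ of color $1$ or $2$ is \emph{high} if it beats the pivot. If the layer has too few color-$0$ elements to define a pivot, set $\theta_i=0$ and call every value high.

A value $z$ that is not high has \emph{grade}
\[
t=\Big\lfloor\frac{k_iz}{\delta\theta_i}\Big\rfloor\in\{0,\dots,L\},
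\]
with $t=0$ if $\theta_i=0$. Its \emph{rounded weight} is $t\delta\theta_i/k_i$. Rounding lowers the value by at most $\delta\theta_i\,m(e)$, and the rounded weight is at most $\theta_i\,m(e)$.

An \emph{item} is an element together with a value of grade at least $1$. Let $S_1$ and $S_2$ be the items given by the samples of colors $1$ and $2$. Let $X$ be the items given by the rewards of color $2$. The \emph{class} $(i,t)$ consists of the items in layer $i$ with grade $t$, and the \emph{cell} $(v,t)$ consists of the items at node $v$ with grade $t$. A cell in layer $i$ is \emph{crowded} if it contains at least $2Zk_i$ items of $S_1$.

The \emph{profile} of a set $I$ of items lists its mass $m_{i,t}(I)$ in each class. For a profile $\varphi$, put $\hw(\varphi)=\sum_{i,t}\varphi_{i,t}\,t\delta\theta_i$. We write $\hw(I)$ for the rounded weight of $I$, which is $\hw$ of its profile.

\paragraph{Searching for alternatives.}
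For each $\ell<L$ and each profile $\varphi$ whose entries are multiples of $\eps\delta^2$ in $[0,1]$, run a separate search that starts with no marked nodes. In each round, look for a set of items of $S_1$ that
\begin{itemize}
\item lies at unmarked nodes and in cells that are not crowded,
\item has profile $\varphi$, and
\item is covered by at most $g_\ell$ branches.
\end{itemize}
If such a set exists, record it and mark all nodes on its branches. Otherwise stop.

If $M_\ell$ rounds succeed, stop and call $(\ell,\varphi)$ \emph{plentiful}. The recorded sets are disjoint, and we write $P(\ell,\varphi)$ for their union. Let $B$ consist of the root and all nodes marked in any of the searches, successful or not. The set $B$ is closed under taking ancestors, and $|B|=O(1)$.

\paragraph{Choosing a plan.}
The \emph{type} of a color-$2$ item $e$ at node $v$ records its zone, its grade, and the set of children $c\in B$ of $v$ with $e\in R_c$. A branch \emph{$B$-covers} $e$ if $e\in R_c$ for some node $c\in B$ on the branch. The type of an item determines which nodes and zones cover it, and which branches $B$-cover it.

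\begin{definition}[Plans]\label{def:plan}
A \emph{plan} consists of a plentiful pair $(\ell,\varphi)$ and disjoint sets $C,Q\subseteq S_2$ such that:
\begin{enumerate}
\item[(i)] there are at most $g_\ell$ branches, at most $2g_\ell$ nodes, and at most $\ell+1$ zones from each layer, such that every item of $C$ is $B$-covered by one of the branches or covered by one of the nodes or zones;
\item[(ii)] $m_i(C)+\frac1\eps\sum_t\varphi_{i,t}\le1-(\ell+1)\delta$ for every $i$;
\item[(iii)] $m_i(Q)\le\eps-\eps^2$ for every $i$.
\end{enumerate}
Its \emph{value} is $\hw(C)+\hw(Q)+\hw(\varphi)/\eps$.
\end{definition}

The empty plan, with $\varphi=0$, always exists. The policy chooses a plan of maximum value, which we denote by $\plan$, and runs Algorithm~\ref{alg:main}.

\begin{algorithm2e}[ht]
\DontPrintSemicolon
\caption{Single-Sample Selection with Repeats}\label{alg:main}
Draw the colors and compute the thresholds, the plentiful pairs, and $B$\;
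Choose a plan $(\ell,\varphi,C,Q)$ of maximum value\;
\For{each arriving element $e\in E_i$ of color $1$ or $2$}{
  \uIf{$r_e$ is high}{
    Accept $e$ if fewer than $\eps^2k_i$ high elements of $E_i$ have been accepted\;
  }
  \uElseIf{$e$ has color $2$ and $r_e$ gives an item of type $\tau$ and class $(i,t)$}{
    \uIf{fewer than $|C\cap\tau|$ copies of type $\tau$ have been accepted}{
      Accept $e$ as a \emph{copy}\;
    }
    \ElseIf{fewer than $k_i\,m_{i,t}(Q)$ fillers of class $(i,t)$ have been accepted}{
      Accept $e$ as a \emph{filler}\;
    }
  }
  \ElseIf{$e\in P(\ell,\varphi)$, and $r_e$ and $s_e$ have the same grade $t$}{
    Accept $e$ as a \emph{repeat} if fewer than $k_i\varphi_{i,t}/\eps$ repeats of class $(i,t)$ have been accepted\;
  }
}
Every element not accepted above is rejected on arrival\;
\end{algorithm2e}

\subsection{Correctness and Competitive Analysis}

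\begin{claim}\label{claim:feasible}
The set accepted by Algorithm~\ref{alg:main} is always feasible.
\end{claim}

\begin{proof}
Every copy has the type of an item of $C$, so the branches, nodes, and zones in Definition~\ref{def:plan}(i) cover all copies. The repeats are covered by $M_\ell g_\ell$ further branches. Since $g_{\ell+1}=(M_\ell+1)g_\ell\ge2g_\ell$, condition (ii) shows that the copies and repeats form an $(\ell+1)$-core. By (iii), the fillers and high elements form a reserve.
\end{proof}

Let $\Hist$ denote the set of color-$0$ elements together with their samples. It determines $\Theta$ and the meaning of the grades. Let $\ropt$ be the maximum rounded weight of a feasible subset of $S_1\cup S_2$. We will compare $\ropt$ with $\plan$, then $\plan$ with the reward collected, and finally $\ropt$ with the true optimum. The first two steps are carried out conditionally on $\Hist$. Since $\ropt$ and $\plan$ are at most $2\Theta$, an event of probability $o(1)$ costs only $o(\Theta)$ in these steps.

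For an element $e$ not of color $0$, let $x_{e,t}$ be the probability, given $\Hist$, that a draw from $\D_e$ has grade $t$. Let $\lambda(v,t)=\sum_e x_{e,t}$, where the sum is over such elements of $U_v$. The expected numbers of items of $S_1$ and $S_2$ in the cell $(v,t)$ are $\eps\lambda(v,t)$ and $(1-\eps)\lambda(v,t)$. A cell in layer $i$ is \emph{moderate} if $\eps\lambda(v,t)\le4Zk_i$.

\begin{lemma}\label{lem:cells}
Given $\Hist$, with high probability every cell that is not crowded is moderate, and every crowded cell in layer $i$ contains $2k_i$ items of $S_2$ in a single zone.
\end{lemma}

\begin{proof}
Fix a cell and write $\lambda=\lambda(v,t)$. By Chernoff's bound, each of the following statements fails with probability $\exp(-\Omega(k_i))$.
\begin{itemize}
\item If $\eps\lambda>4Zk_i$, the cell is crowded.
\item If $\eps\lambda\le Zk_i$, the cell is not crowded.
\item If $\eps\lambda>Zk_i$, so that $(1-\eps)\lambda>4Zk_i$, the cell contains at least $2Zk_i$ items of $S_2$.
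\end{itemize}
In the last case one of the $Z$ zones contains $2k_i$ of these items. Apply \eqref{eq:size}.
\end{proof}

The next lemma is where we use the sparsity of $H$. Call an item $e\in S_1$ of grade $t$ \emph{$\ell$-rare} if its cell is moderate and $x_{e,t}<\eta_\ell$. A node has too many children for a union bound over its codewords, so we bound all of them at once through the clique numbers of its blocks.

\begin{lemma}\label{lem:rare}
Given $\Hist$, with high probability the $\ell$-rare items in $R_c$ have mass at most $y_\ell$, for every $\ell<L$ and every non-root node $c$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $v\in V_i$. For $u\in U_v$, let $\pi_u$ be the probability that $u$ gives an $\ell$-rare item of $S_1$. These events are independent. There are $L$ positive grades, so
\[
\pi_u\le L\eta_\ell\qquad\text{and}\qquad\sum_{u\in U_v}\pi_u\le4LZk_i .
\]
For each block $\beta$ of $v$, let $\mu_\beta=\sum_{u\in\beta}\pi_u$, and let $\omega_\beta$ be the size of a largest clique of $\ell$-rare items in $\beta$. Every codeword at $v$ contains at most $\sum_\beta\omega_\beta$ such items.

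There are $k_i/b$ blocks, so Cauchy--Schwarz gives $\sum_\beta\sqrt{\mu_\beta}\le k_i\sqrt{4LZ/b}$. By Lemma~\ref{lem:clique},
\[
\sum_\beta\E[\omega_\beta]\le k_i\Big(\frac1b+\sqrt{192L^2Z\eta_\ell}+4LZ\sqrt\rho\Big)
\le k_i\Big(\frac{y_\ell}8+\frac{y_\ell}4+\frac{y_\ell}8\Big)=\frac{y_\ell k_i}2 .
\]
Here we used the definitions of $b$ and $\eta_\ell$, and $\rho=o(1)$. The variables $\omega_\beta$ are independent and lie in $[0,b]$. By Hoeffding's inequality, their sum exceeds $y_\ell k_i$ with probability at most $\exp(-y_\ell^2k_i/(2b))$. Apply \eqref{eq:size}.
\end{proof}

We next show that a good plan exists. The key point is that the part of the optimum that lies outside $B$ certifies that its own search did not stop early.

\begin{lemma}\label{lem:plan}
$\E[\plan\mid\Hist]\ge(1-2\eps)\,\E[\ropt\mid\Hist]-2\delta\Theta-o(\Theta)$.
\end{lemma}

\begin{proof}
Condition also on all samples, but not on the colors $1$ and $2$. Fix an optimal solution for $\ropt$, written as the disjoint union of an $\ell$-core with $\ell<L$ and a reserve. Fix the branches, nodes, and zones that cover the core.

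In each layer, delete $\delta k_i$ items of the core, or all of them if there are fewer. Also keep only the $(\eps-\eps^2)k_i$ heaviest items of the reserve. Call the remaining sets $C^*$ and $Q^*$, and put $J=C^*\cup Q^*$. Then
\begin{equation}\label{eq:trim}
m_i(C^*)\le1-(\ell+1)\delta,\qquad \hw(J)\ge(1-\eps)\ropt-\delta\Theta .
\end{equation}
Let $C^\circ\subseteq C^*$ consist of the items that the fixed nodes and zones do not cover. These items are covered by the fixed branches.

Now reveal the colors, and suppose that the conclusion of Lemma~\ref{lem:cells} holds. Split $C^\circ$ into three parts. Let $C^{\rm cr}$ contain the items in crowded cells. Of the others, let $C^{\rm in}$ contain those at nodes in $B$, and let $C^{\rm out}$ contain the rest.

\paragraph{The sets $C$ and $Q$.}
Put $Q=Q^*\cap S_2$, and start with $C=\big((C^*\setminus C^\circ)\cup C^{\rm in}\big)\cap S_2$. Since $B$ is closed under ancestors, an item of $C^{\rm in}$ is either $B$-covered by its branch or owned by the last node of that branch that lies in $B$. Adding these last nodes to the cover uses at most $g_\ell$ further nodes.

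For each layer $i$ that meets $C^{\rm cr}$, take a crowded cell of highest grade in that layer, and a zone that contains $2k_i$ items of $S_2$ from this cell. Add to $C$ exactly $|C^{\rm cr}\cap E_i|$ of these items that are not yet in $C\cup Q$. This is possible because $|J\cap E_i|\le2k_i$. The added items have total rounded weight at least $\hw(C^{\rm cr})$, and they need one more zone per layer. So conditions (i) and (iii) of Definition~\ref{def:plan} hold.

\paragraph{The profile $\varphi$.}
Let $\varphi_{i,t}$ be the largest multiple of $\eps\delta^2$ that does not exceed
\[
\min\big\{m_{i,t}(C^{\rm out}\cap S_1),\ \eps\,m_{i,t}(C^{\rm out})\big\}.
\]
Some subset of $C^{\rm out}\cap S_1$ has profile exactly $\varphi$. It avoids crowded cells, is covered by at most $g_\ell$ branches, and lies at nodes that were never marked. It was therefore available in every round of the search for $(\ell,\varphi)$, and this pair is plentiful. Moreover,
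\[
m_i(C)+\frac1\eps\sum_t\varphi_{i,t}\le m_i(C^*),
\]
so \eqref{eq:trim} gives condition (ii). We have constructed a plan.

\paragraph{Its value.}
Write $C^\circ_{v,t}$ for the part of $C^\circ$ in the cell $(v,t)$, and put
\[
\Delta_{i,t}=\sum_{v\in V_i}\big|m(C^\circ_{v,t}\cap S_1)-\eps\,m(C^\circ_{v,t})\big| .
\]
The set $C^{\rm out}$ depends on the colors, but it is always a union of sets $C^\circ_{v,t}$. Hence
\[
m_{i,t}(C^{\rm out})-\varphi_{i,t}/\eps\le\delta^2+\Delta_{i,t}/\eps .
\]
Since $L\delta^2=\delta$, the value of our plan is at least
\begin{equation}\label{eq:value}
\hw(J)-\hw(J\cap S_1)-\delta\Theta-\frac1\eps\sum_{i,t}\theta_i\Delta_{i,t}.
\end{equation}

The sets $J$ and $C^\circ_{v,t}$ were fixed before the colors were revealed. So $\hw(J\cap S_1)$ has expectation $\eps\hw(J)$. Also, $\Delta_{i,t}$ has at most $g_\ell$ nonzero terms, each with expectation at most $1/\sqrt{k_i}$ by its variance. The expectation of \eqref{eq:value} is thus at least $(1-\eps)\hw(J)-\delta\Theta-o(\Theta)$. Now apply \eqref{eq:trim} and average over the samples. The expression \eqref{eq:value} is at most $2\Theta$, so the failure of Lemma~\ref{lem:cells} costs $o(\Theta)$.
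\end{proof}

Let $W$ be the total rounded weight of the accepted copies, fillers, and repeats.

\begin{lemma}\label{lem:deliver}
The value $W$ does not depend on the arrival order, and
\[
\E[W\mid\Hist]\ge\E[\plan\mid\Hist]-\delta\Theta-o(\Theta).
\]
\end{lemma}

\begin{proof}
We treat the two colors separately.

\paragraph{Copies and fillers.}
Condition on all colors and on the samples of colors $0$ and $1$. This fixes $B$ and the types. For a type or class $\sigma$ in layer $i$, the numbers $|S_2\cap\sigma|$ and $|X\cap\sigma|$ are sums of independent indicators with the same mean. We claim that, except with probability $\exp(-\Omega(k_i/\sqrt k))$,
\begin{equation}\label{eq:counts}
|X\cap\sigma|\ge\min\{|S_2\cap\sigma|,\,2k_i\}-k_ik^{-1/4}.
\end{equation}
If the mean is at least $4k_i$, Chernoff's bound gives $|X\cap\sigma|\ge2k_i$. Otherwise Bernstein's inequality places both numbers within $k_ik^{-1/4}/2$ of the mean. Each node has at most $ZL2^{|B|}=O(1)$ types. By \eqref{eq:size}, with high probability \eqref{eq:counts} holds for all types and classes at once, and so it applies to whichever plan is chosen.

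Fix a class $\sigma$ in layer $i$. In every order, the number of copies and fillers accepted from $\sigma$ is
\[
\min\Big\{|X\cap\sigma|,\ \ |Q\cap\sigma|+\sum_{\text{types }\tau\subseteq\sigma}\min\{|X\cap\tau|,|C\cap\tau|\}\Big\}.
\]
The set $C$ meets $O(1)$ nodes and hence $O(1)$ types, and $|(C\cup Q)\cap E_i|\le2k_i$. By \eqref{eq:counts}, the number above is at least $|(C\cup Q)\cap\sigma|-o(k_i)$. So with high probability the copies and fillers have rounded weight at least $\hw(C)+\hw(Q)-o(\Theta)$.

\paragraph{Repeats.}
Condition on all colors and samples, and suppose that the conclusions of Lemmas~\ref{lem:cells} and~\ref{lem:rare} hold. The plan is now fixed, and the rewards are still independent draws. The set $P=P(\ell,\varphi)$ has mass $M_\ell\varphi_{i,t}$ in class $(i,t)$. Let $M_\ell\psi_{i,t}$ be the mass of its $\ell$-rare items in that class. Since $P$ is a union of $M_\ell$ sets, each covered by at most $g_\ell$ branches, Lemma~\ref{lem:rare} gives
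\begin{equation}\label{eq:psi}
\sum_t\psi_{i,t}\le g_\ell y_\ell=\eps\delta .
\end{equation}

All items of $P$ lie in moderate cells. So each item of $P$ that is not $\ell$-rare has a reward of the same grade with probability at least $\eta_\ell$, independently of the others. The number of such repetitions in class $(i,t)$ therefore stochastically dominates a binomial variable with mean
\[
\eta_\ell M_\ell(\varphi_{i,t}-\psi_{i,t})k_i=(\varphi_{i,t}-\psi_{i,t})k_i/\eps
\]
and variance at most $k_i/\eps$. This mean is at most the quota $k_i\varphi_{i,t}/\eps$.

In every order, the policy accepts the smaller of the quota and the number of repetitions. In expectation this is at least $(\varphi_{i,t}-\psi_{i,t})k_i/\eps-\sqrt{k_i/\eps}$. By \eqref{eq:psi}, the repeats have expected rounded weight at least $\hw(\varphi)/\eps-\delta\Theta-o(\Theta)$. Adding the two contributions proves the lemma.
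\end{proof}

It remains to account for the high values and for rounding. For $z\in\{s,r\}$, let $T(z)$ be the sum of the high values in $z$ if every layer $i$ has at most $\eps^2k_i$ of them, and let $T(z)=0$ otherwise. In every order, the policy collects at least $T(r)$ from high elements. Given $\Hist$, the samples and rewards of the other elements have the same distribution, so $\E[T(r)]=\E[T(s)]$.

\begin{lemma}\label{lem:threshold}
We always have $\delta\Theta\le2\eps\,\opt(s)$. Moreover, for large $k$,
\[
\E\big[T(s)+\ropt+2\delta\Theta\big]\ge(1-2\eps)\,\E[\opt(s)].
\]
\end{lemma}

\begin{proof}
The $\eps^3k_i/2$ largest samples of each layer together form a reserve, and those in layer $i$ are at least $\theta_i/k_i$. Hence $\opt(s)\ge\eps^3\Theta/2$, which is the first claim.

For the second claim, fix $s$ and an optimal set $J$ for $s$. Let $J'$ consist of the elements of $J$ that do not have color $0$. Let $\mathcal E$ be the event that, in each layer $i$, at least $\eps^3k_i/2$ of the $\eps^2k_i$ largest samples have color $0$. By Chernoff's bound, $\mathcal E$ has probability at least $1-\eps$ for large $k$.

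On $\mathcal E$, each layer has at most $\eps^2k_i$ high samples, so the high part of $J'$ has weight at most $T(s)$. The rest of $J'$ is feasible and has mass at most $2$ per layer, so its weight is at most $\ropt+2\delta\Theta$. Finally, for each $e\in J$, the probability that $e\in J'$ and $\mathcal E$ occurs is at least $1-2\eps$. Thus $\E[\mathbf 1_{\mathcal E}\,s(J')]\ge(1-2\eps)\opt(s)$ for every $s$.
\end{proof}

\begin{theorem}\label{thm:sspi}
For large $k$, Algorithm~\ref{alg:main} collects at least $(1-16\eps)\,\E[\opt(r)]$ in expectation against an almighty adversary.
\end{theorem}

\begin{proof}
In every order the policy collects at least $T(r)+W$. Take $k$ large enough that the two $o(\Theta)$ terms in Lemmas~\ref{lem:plan} and~\ref{lem:deliver} sum to at most $\delta\Theta$. Then
\begin{align*}
\E[T(r)+W]&\ge\E[T(s)]+(1-2\eps)\,\E[\ropt]-4\delta\,\E[\Theta]\\
&\ge(1-2\eps)\,\E\big[T(s)+\ropt+2\delta\Theta\big]-6\delta\,\E[\Theta]\\
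&\ge\big((1-2\eps)^2-12\eps\big)\,\E[\opt(s)]\ \ge\ (1-16\eps)\,\E[\opt(s)],
\end{align*}
where the third inequality is Lemma~\ref{lem:threshold}. The vectors $s$ and $r$ have the same distribution, which completes the proof.
\end{proof}

\section{From Secretaries to Pointwise-SSPIs}\label{sec:pointwise}

Theorems~\ref{thm:sspi} and~\ref{thm:secretary} prove parts (i) and (ii) of Theorem~\ref{thm:main}. For part (iii) we use the reduction of Caramanis et al.\ \cite{CDF22}. As in \cite{ABHM26}, we interleave the observed elements with the remaining arrivals, so that the simulated order is independent of the coins.

\begin{theorem}\label{thm:pointwise}
For large $k$, every P-SSPI for $\F$ has competitive ratio at least $1/(12\eps)$, even if the order is uniformly random and known in advance.
\end{theorem}

\begin{proof}
Given an $\alpha$-competitive P-SSPI, we build a secretary policy that knows the arrival times $t_e$. It rejects everything before time $1/2$, and then simulates the P-SSPI on the pairs of values $(w_e,0)$.

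If $t_e<1/2$, set $s_e=w_e$ and $r_e=0$, and give $e$ the simulated time $2t_e$. Otherwise set $s_e=0$ and $r_e=w_e$, and give $e$ the simulated time $2t_e-1$. The assignments of values are independent fair coin flips. The simulated times are independent, uniform, and independent of these flips.

All samples are known at time $1/2$, and the remaining elements arrive in their simulated order. So the simulation can be run online. We accept those elements chosen by the simulation that arrive after time $1/2$. They form a feasible set, and all other chosen elements have reward zero.

Since $\E[\opt(r)]\ge\opt(w)/2$, this policy collects at least $\opt(w)/(2\alpha)$ in expectation for every $w$. Theorem~\ref{thm:secretary} gives $1/(2\alpha)\le6\eps$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The last proof also shows why Algorithm~\ref{alg:main} is not pointwise. For a pair $(w_e,0)$, a positive sample forces a zero reward, so nothing repeats. For independent draws, Lemma~\ref{lem:rare} shows that almost all the items the policy relies on have a fair chance of repeating.

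Two questions remain open. The first is how large the gap can be on $n$ elements. Against secretary policies it is $O(\log n)$ by \cite{RS26}, and our construction gives a much more slowly growing function. The second is structural: \emph{for which classes of constraints, beyond matroids, does a constant-factor SSPI still imply a constant-factor secretary policy?}

\end{document}
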